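# A converse to Cauchy's formula for random motions in bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cauchy's formula states that particles entering a body uniformly and isotropically travel in it an average length fixed by its volume-to-surface ratio. It has been derived for ever larger classes of trajectories, always from some assumption of equilibrium. We prove the converse. Consider a unit-speed motion with arbitrary memory, finite mean exit times and non-degenerate self-intersections, in a possibly heterogeneous medium. The formula holds for every body, in almost every position, if and only if the motion is stationary. For Pearson walks this gives three conditions that together are necessary and sufficient: a finite mean jump, the equilibrium law for the first jump, and a doubly stochastic scattering kernel. With isotropic scattering, thin boxes already force the first two. In particular, no law for the first jump restores the formula for Lévy walks with infinite mean.

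## I. Introduction

Let a body $B\subset\mathbb R^d$, of volume $V$ and surface $\Sigma$, be exposed to a uniform and isotropic flux of particles. If they move along straight lines, the average length travelled from entrance to exit is given by Cauchy's formula [1],

$$\langle L\rangle_\Sigma=\eta_d\,\frac V\Sigma ,\tag{1}$$

with $\eta_2=\pi$ and $\eta_3=4$. Bardsley and Dubi [2], and later Blanco and Fournier [3], found that Eq. (1) survives scattering when the jumps are exponential. Higher moments were treated in [4–6]. Mazzolo, de Mulatier and Zoia [7] then proved Eq. (1) for isotropic Pearson walks with any jump law $t$ of finite mean $\lambda$, provided that the first jump has the law

$$h(dr)=\frac{\bar t(r)}{\lambda}\,dr,\qquad \bar t(r)=t\big((r,\infty)\big).\tag{2}$$

Their approach was extended to branching walks in [8], and the invariance has been observed with light [9]. The most general versions rest on integral geometry. Hidalgo-Caballero *et al.* [10] treated closed trajectories, and Binzoni, Dumonteil and Mazzolo [11] treated arbitrary curves placed uniformly and isotropically in space.

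All these results give sufficient conditions, and much less is known about necessity. The law (2) is singled out in [7] by asking for a uniform collision density, and by d'Eon [12] by asking for reciprocity. Both requirements concern much more than one average. Tommasi *et al.* [13] found by simulation that Eq. (1) fails for several non-exponential walks. To our knowledge, it has not been decided, even for Pearson walks, whether a motion out of equilibrium can obey Eq. (1) in all bodies.

In this paper we show that Eq. (1) characterizes equilibrium, without any Markov, renewal or isotropy assumption on the motion after its entrance. We first derive the formula from stationarity, which is the direction known in substance. We then prove the converse, which is our main result. Next we determine the Pearson walks that obey Eq. (1), and show that under isotropic scattering convex bodies suffice for this purpose. We close with two counterexamples that delimit the result.

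## II. A Cauchy's formula for stationary motions

Let $d\ge2$. A *path* is a Lipschitz curve $X:[0,\infty)\to\mathbb R^d$ parametrized by arc length. A *motion* is a Borel family of probability laws $P_x$ on paths. Under $P_x$ the path starts from $x$, and its right derivative $\omega_0$ at $0$ exists and is uniform on the unit sphere. The motion is *homogeneous* if each $P_x$ is the translate of $P_0$. Put

$$m=\int_{\mathbb R^d}dx\,P_x .$$

The motion is *stationary* if $m$ is invariant under the shifts $X\mapsto X_{s+\cdot}$, $s\ge0$. For a homogeneous motion, this means that the velocity is a stationary process.

A *body* is a bounded connected open set with Lipschitz boundary, not necessarily convex. Let $n$ be its inward normal and $L_B=\inf\{s>0:X_s\notin B\}$. The mean of $(\omega_0\cdot n)_+$ is $1/\eta_d$, so that uniform isotropic incidence gives

$$\langle L\rangle_\Sigma=\frac{\eta_d}{\Sigma}F(B),\qquad F(B)=\int_{\partial B}d\Sigma(x)\,E_x\big[(\omega_0\cdot n)_+L_B\big].$$

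Cauchy's formula thus reads $F(B)=V$. Changing $P_x$ on a surface can change $F(B)$ without changing $m$. In a heterogeneous medium we must therefore ask for the formula in almost every translate $B+a$. For homogeneous motions this precaution is unnecessary.

Assume that the motion is stationary. The following argument is a continuous form of Kac's recurrence lemma [14]. Fix a path and $T>0$, and let $\mathcal E$ be the set of $(y,s)\in\partial B\times(0,T)$ such that $X(s,T]\subset B+X_s-y$. The map $(y,s)\mapsto a=X_s-y$ is one-to-one on $\mathcal E$, because $s$ is the last time before $T$ at which the path is outside $B+a$. Its Jacobian is $X'_s\cdot n(y)\ge0$ almost everywhere on $\mathcal E$. For a continuous $\psi\ge0$ with compact support, the area formula [15] gives

$$\int_0^T\!ds\int_{\partial B}\!d\Sigma(y)\,\psi(X_s-y)\,(X'_s\cdot n)_+\mathbf 1_{\mathcal E}
=\int da\,\psi(a)\Big[\mathbf 1_{\{X_T\in B+a\}}-\mathbf 1_{\{X(0,T]\subset B+a\}}\Big].$$

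Integrate against $m$. At fixed $s$ the left integrand depends only on the shifted path, so we may replace $(s,T)$ by $(0,T-s)$. On the right, $m\{X_T\in B+a\}=V$. Since $\psi$ is arbitrary, almost every translate of $B$ satisfies

$$\int_{\partial B}d\Sigma\,E_x\big[(\omega_0\cdot n)_+\min(L_B,T)\big]=\int_Bdx\,P_x(L_B\le T).\tag{3}$$

The exceptional set can be chosen independent of $T$, by right-continuity. Letting $T\to\infty$, we obtain

$$F(B)=V-\int_Bdx\,P_x(L_B=\infty).\tag{4}$$

A stationary motion that traps no particles therefore obeys Eq. (1).

## III. From the average travelled length to stationarity

We now assume that every body obeys Cauchy's formula in almost every position. We also make two hypotheses.

**(H1)** For every ball $U$, $\int_U dx\,E_x[L_U]<\infty$.

**(H2)** Under each $P_x$, the path almost surely never returns to its starting point. Moreover, one of the following holds almost surely, the same one for all $x$.

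- (a) The path is injective.
- (b) The path is $C^1$, and $X'_s,X'_u$ are linearly independent whenever $X_s=X_u$ with $s\ne u$.
- (c) The path is a locally finite polygon in general position: distinct edges lie on distinct lines, and each corner lies only on the lines of its own two edges.

Cases (b) and (c) allow the self-crossings that are typical in the plane. In all three cases there are finitely many self-intersections on a bounded interval. Hence $\mu_s(g)=\int_0^sg(X_u)\,du$ is the integral of $g$ against the length measure on the trace $X[0,s]$.

### A. The perforated ball

We first prove that every continuous $g$ with compact support satisfies

$$\int dm\,\big(1-e^{-\mu_s(g)}\big)=\int_0^sdu\int dm\;g(X_0)\,e^{-\mu_u(g)} .\tag{5}$$

With $g(X_u)$ in place of $g(X_0)$ this would be trivial. Equation (5) says that, on average, traces can be grown from their starting point as well as from their moving end.

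From the open ball $U$ of centre $a$ and radius $R$, remove $k$ closed balls of radius $\varepsilon$ and centres $z_1,\dots,z_k$. By Sard's theorem, the spheres meet transversally for almost all centres. The remaining set $B$ is then a finite union of bodies with disjoint closures, over which $F$ and $V$ are additive. By Fubini's theorem we can fix $a$ so that $F(B)=V(B)$ for all positive integers $R$ and $1/\varepsilon$, all $k\ge0$, and almost all $z_1,\dots,z_k$.

Let $\sigma=p+g$ with a constant $p>\sup|g|$, and let $\kappa$ be the volume of the unit ball of $\mathbb R^{d-1}$. Draw the centres from a Poisson process of intensity $\sigma(z)/(\kappa\varepsilon^{d-1})$. This is the Boltzmann–Grad scaling of the Lorentz gas [16]. The trace $X[0,s]$ avoids all the holes with probability

$$e_\varepsilon(s)=\exp\Big(-\frac1{\kappa\varepsilon^{d-1}}\int_{\operatorname{dist}(z,X[0,s])\le\varepsilon}\sigma(z)\,dz\Big).$$

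Average $V(B)=F(B)$ over the holes. The Mecke formula [17] replaces the sum over holes by an integral over one added hole, whose surface points we write as $x=z+\varepsilon n$. This yields

$$\begin{aligned}\mathbb E\,V(B)={}&\int_{\partial U}d\Sigma\,E_x\Big[(\omega_0\cdot n)_+\int_0^{L_U}e_\varepsilon(s)\,ds\Big]\\&+\int_Udx\int_{|n|=1}\frac{dn}{\kappa}\,\sigma(x-\varepsilon n)\,E_x\Big[(\omega_0\cdot n)_+\int_0^{\min(L_U,\rho_\varepsilon)}e_\varepsilon(s)\,ds\Big],\end{aligned}\tag{6}$$

where $\rho_\varepsilon$ is the first positive time spent in the added hole.

Let $\varepsilon\to0$. The holes cover a fraction $O(\varepsilon)$ of the volume, so the left side tends to $V(U)$. If $\omega_0\cdot n>0$, the path lies strictly above the tangent plane at $x$ during an initial interval, and it never returns to $x$ afterwards. Thus $\rho_\varepsilon\to\infty$.

Next, the $\varepsilon$-neighbourhood of a compact Lipschitz curve has volume asymptotic to $\kappa\varepsilon^{d-1}$ times the length of its trace [15, Theorem 3.2.39]. Cutting $X[0,s]$ into short pieces shows that $\limsup(-\log e_\varepsilon(s))\le\mu_s(\sigma)$. The same bound for $\sup\sigma-\sigma$ gives the opposite inequality. Hence $e_\varepsilon(s)\to e^{-\mu_s(\sigma)}$.

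Dominated convergence applies to the first term of Eq. (6) because $F(U)=V(U)$, and to the second by (H1). As $\int dn\,(\omega_0\cdot n)_+=\kappa$, the limit is

$$V(U)=\int_0^\infty ds\,e^{-ps}\big[p\,\mathcal A_g(s)+\mathcal B_g(s)\big],$$

with

$$\mathcal A_g(s)=\int_Udx\,E_x\big[e^{-\mu_s(g)};\,s<L_U\big],$$

$$\mathcal B_g(s)=\int_Udx\,g(x)E_x\big[e^{-\mu_s(g)};\,s<L_U\big]+\int_{\partial U}d\Sigma\,E_x\big[(\omega_0\cdot n)_+e^{-\mu_s(g)};\,s<L_U\big].$$

This holds for all large $p$. Uniqueness of Laplace transforms and right-continuity give $\mathcal A_g(s)+\int_0^s\mathcal B_g=V(U)$ for every $s$.

Subtract the same equation for $g=0$, and take $R$ so large that the support of $g$ lies in $U$ at distance greater than $s$ from $\partial U$. A path that touches this support by time $s$ lies in $U$ throughout $[0,s]$. The boundary terms therefore cancel, and Eq. (5) follows.

### B. The continuity equation

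An *arc* is a piece of a path of finite length. We write $\gamma[\alpha,\beta]$ for a subarc of $\gamma$, and $\gamma^*$ for the reversed arc. Consider a Borel function $f$ of arcs with three properties:

1. $f(\gamma^*)=f(\gamma)$.
2. The map $(\alpha,\beta)\mapsto f(\gamma[\alpha,\beta])$ is $C^1$, with derivatives bounded uniformly in $\gamma$.
3. $f(\gamma)=0$ unless $\gamma$ meets a fixed closed ball $K$ and has its length in a fixed compact subset of $(0,T)$.

Let $Df(\gamma)$ be the value of $-\partial_\alpha f(\gamma[\alpha,\beta])$ on the whole arc. It is the rate of change of $f$ under growth at the starting point. Subsections B–D will prove that

$$\int_0^\infty ds\int dm\;Df(X[0,s])=0 .\tag{7}$$

Let $U$ and $U'$ be the open balls concentric with $K$ whose radii exceed that of $K$ by $2T$ and $4T$. Let $P'$ be the restriction of $m$ to $\{X_0\in U'\}$, normalized to a probability. Choose a sequence $(g_i)$ uniformly dense in $C_c(U)$. The coordinates

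$$Z_s=(\mu_s(g_i))_{i\ge1}\in\mathbb R^{\mathbb N}$$

determine the restriction of $\mu_s$ to $U$.

Apply Eq. (5) to $g=\sum_{i\le k}\xi_ig_i$, with $s\le T$. Only paths starting in $U'$ contribute, and both sides are entire functions of $\xi$. Taking $\xi$ imaginary and using Fourier inversion, we get

$$E'\big[\Phi(Z_s)-\Phi(0)\big]=\int_0^sdu\,E'\Big[\sum_i g_i(X_0)\,\partial_i\Phi(Z_u)\Big]\tag{8}$$

for smooth compactly supported functions $\Phi$ of finitely many coordinates. The coordinates are bounded, so Eq. (8) extends to $C^1$ functions.

Let $\nu_s$ be the law of $Z_s$, and let $\Pi_{s,z}$ be a jointly Borel version of the conditional law of $X[0,s]$ given $Z_s=z$. Equation (8) is the continuity equation for $\nu_s$ with velocity field $v_i(s,z)=\int g_i(X_0)\,d\Pi_{s,z}$.

We now use the superposition principle of Ambrosio and Trevisan [18, Theorem 7.1]. Its statement is as follows. Let $\nu_s$, $0\le s\le T$, be a weakly continuous family of probabilities on $\mathbb R^{\mathbb N}$ that solves the continuity equation against cylindrical test functions. Suppose that the field $v$ is Borel and that each $v_i$ is integrable for $ds\,\nu_s$. Then there is a probability $Q$ on continuous curves $\zeta$, with marginals $\nu_s$, such that almost every curve has absolutely continuous coordinates and solves $\dot\zeta_s=v(s,\zeta_s)$ for almost every $s$.

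Call an arc of length $s$ *compatible* with $\zeta_s$ if it is the initial piece of a path satisfying (H2) and has coordinates $\zeta_s$. Such an arc has distinct endpoints. For $Q$-almost every $\zeta$ there is a set $I\subset(0,T]$ of full measure, containing $T$, on which $\Pi_{s,\zeta_s}$ is carried by compatible arcs.

Let $\pi_s$ be the law of the starting point under $\Pi_{s,\zeta_s}$. The differential equation and $\zeta_0=0$ show that every arc compatible with $\zeta_s$ satisfies

$$\mu_s|_U=M_s:=\int_0^s\pi_u|_U\,du .\tag{9}$$

Thus $M_s$ increases with $s$, and its mass increases at rate at most one.

Fix an arc $\gamma$ compatible with $\zeta_T$. If $\gamma$ misses $K$, then by Eq. (9) so does every arc compatible with $\zeta_s$, $s\in I$, and $Df$ vanishes on all of them. Suppose instead that $\gamma$ meets $K$. Then $\gamma\subset U$, so $M_T$ has mass $T$ and $M_s$ has mass at least $s$. Every arc $\gamma_s$ compatible with $\zeta_s$ therefore has $\mu_s=M_s$, and the traces of these arcs increase with $s\in I$.

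### C. Proof that $\gamma_s$ is a subarc of $\gamma$

We claim that, for almost every such $\zeta$, each $\gamma_s$ is a subarc of $\gamma$ up to reversal. In case (a) this is immediate. In case (b), the branches of $\gamma$ through a crossing have distinct tangent lines. An arc with continuous unit tangent can neither change branch nor turn back, which proves the claim.

In case (c), an arc inside the trace of $\gamma$ could turn at a crossing, and we must exclude this. For $s\le s'$ in $I$, each edge of $\gamma_s$ lies in an edge of $\gamma_{s'}$, and the total added length is $s'-s$. Let $\delta>0$ be smaller than the distance between any two distinct intersection points of the lines carrying the edges of $\gamma$.

Let $y$ be a corner of $\gamma_s$, and let $s\le s'<s+\delta$. The two edges meeting at $y$ extend to edges of $\gamma_{s'}$, each with an end within $s'-s$ of $y$. If one of these ends is a corner of $\gamma_{s'}$, it is an intersection point of two lines, and so equals $y$. Otherwise they are the two endpoints of $\gamma_{s'}$. Hence

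$$y\text{ is a corner of }\gamma_{s'},\quad\text{or the endpoints of }\gamma_{s'}\text{ are at most }s'-s\text{ apart.}\tag{10}$$

Suppose that $y$ is not a corner of $\gamma$. Let $s_*>0$ be the supremum of the $s\in I$ for which $y$ is a corner of some $\gamma_s$. If $s_*=T$, then (10) makes the endpoints of $\gamma$ coincide, which is impossible. So $s_*<T$. By (10), for small $r$ and all $s'\in I\cap(s_*,s_*+r)$, the endpoints of every $\gamma_{s'}$ are at most $r$ apart. These arcs have no more edges than $\gamma$.

Let $\tau_{k,r}(\zeta)$ be the measure of the set of $s\in[1/k,T]$ for which $\Pi_{s,\zeta_s}$ is carried by arcs with at most $k$ edges and with endpoints at most $r$ apart. We have just shown that $\tau_{k,r}\ge r$ for some $k$ and all small $r$. On the other hand,

$$\int\tau_{k,r}\,dQ\le E'\,\Big|\big\{s\in[1/k,T]:X[0,s]\text{ has at most }k\text{ edges},\ |X_s-X_0|\le r\big\}\Big|.$$

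The quantity under the expectation is at most $2kr$. It vanishes for small $r$, because the path does not return to $X_0$. The right side is thus $o(r)$, and Fatou's lemma gives $\liminf_{r\to0}\tau_{k,r}/r=0$ almost surely, for every $k$.

Consequently, for almost every $\zeta$, all corners of $\gamma_s$ are corners of $\gamma$. By general position, consecutive edges of $\gamma_s$ then lie in consecutive edges of $\gamma$. This proves the claim.

### D. The term $Df$

Up to reversal we can now write $\gamma_s=\gamma[\alpha(s),\beta(s)]$, with $\beta-\alpha=s$. Since $\gamma$ has finitely many self-intersections, inclusion of traces implies inclusion of parameter intervals. Thus $-\alpha$ and $\beta$ are nondecreasing, and they extend to Lipschitz functions on $[0,T]$.

The law $\Pi_{s,\zeta_s}$ gives some weight $q(s)$ to $\gamma[\alpha,\beta]$, and the weight $1-q(s)$ to its reversal. Differentiating Eq. (9) against each $g_i$ gives, for almost every $s$,

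$$-\alpha'\,\delta_{\gamma(\alpha)}+\beta'\,\delta_{\gamma(\beta)}=q\,\delta_{\gamma(\alpha)}+(1-q)\,\delta_{\gamma(\beta)} .$$

The endpoints are distinct, so $-\alpha'=q$ and $\beta'=1-q$. The chain rule and the symmetry of $f$ yield

$$\frac{d}{ds}f(\gamma[\alpha,\beta])=q\,Df(\gamma[\alpha,\beta])+(1-q)\,Df(\gamma[\alpha,\beta]^*)=\int Df\,d\Pi_{s,\zeta_s}.$$

The left side integrates to zero over $(0,T)$, by property 3. When $\gamma$ misses $K$, the right side vanishes anyway. Averaging over $Q$ gives $\int_0^Tds\,E'[Df(X[0,s])]=0$. Every path that meets $K$ by time $T$ starts in $U'$, so this is Eq. (7).

### E. Proof that $m$ is invariant

Equation (7) involves only functions that ignore the orientation of an arc. The last step recovers the orientation.

Let $\varphi\ge0$ be a bounded continuous function of arcs of length $\ell$, which vanishes when the starting point is outside a bounded set. The functions

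$$\Psi(u)=\int dm\,\varphi(X[u,u+\ell]),\qquad \Psi^*(u)=\int dm\,\varphi(X[u,u+\ell]^*)$$

are finite, continuous and nonnegative on $[0,\infty)$. Given $w\in C_c^\infty((0,\infty)^2)$, define, for an arc of length $s$,

$$f(\gamma)=\int du\,\Big[w(u,s-\ell-u)\,\varphi(\gamma[u,u+\ell])+w(s-\ell-u,u)\,\varphi(\gamma[u,u+\ell]^*)\Big].$$

The substitution $u\mapsto s-\ell-u$ gives property 1. For the subarc $\gamma[\alpha,\beta]$, the weights become $w(u-\alpha,\beta-\ell-u)$ and $w(\beta-\ell-u,u-\alpha)$, which gives property 2. Property 3 follows from the supports of $w$ and $\varphi$. Equation (7) now reads

$$\iint du\,du'\,\big[\partial_1w(u,u')\,\Psi(u)+\partial_2w(u,u')\,\Psi^*(u')\big]=0 .$$

Taking $w$ to be a product shows that $\Psi$ and $\Psi^*$ are affine, with opposite slopes. Both are nonnegative on a half-line, so both slopes vanish. Hence $\Psi(u)=\Psi(0)$ for all $u$, $\ell$ and $\varphi$, which means that $m$ is shift-invariant.

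Together with Eq. (4) and (H1), this establishes our main result.

**Theorem 1.** *A motion satisfying (H1) and (H2) obeys Cauchy's formula in almost every translate of every body if and only if it is stationary. A homogeneous motion satisfying (H1) and (H2) obeys it in every body if and only if its velocity is a stationary process.*

In particular, the formula for the mean implies Eq. (3). It therefore implies all the moment relations $\langle L^k\rangle_\Sigma=k\,\eta_d(V/\Sigma)\langle L^{k-1}\rangle_V$ of [4–6], where $\langle\cdot\rangle_V$ refers to a uniform starting point in the body.

## IV. Pearson walks

Let the jump lengths $r_0,r_1,\dots$ be independent, with $r_0$ of law $h$ and the others of law $t$. Both are arbitrary probability laws on $(0,\infty)$, and the mean $\lambda$ of $t$ may be infinite. The directions $\omega_0,\omega_1,\dots$ form a Markov chain, independent of the lengths, with $\omega_0$ uniform and transition density $C(\omega|\omega')$.

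### A. The scattering kernel and the first jump

Hypothesis (H2)(c) holds. Indeed, each new direction has a density, so the new line almost surely avoids $X_0$ and the earlier corners. The next corner has a density on a sphere, so it almost surely avoids the earlier lines. In particular, the collisions are exactly the corners of the path.

Hypothesis (H1) holds whenever $C$ is bounded below by a positive constant. Starting from any collision, a fixed number of jumps that are not too short and are roughly aligned then leaves a given ball with probability bounded below. The number of jumps in the ball thus has a geometric tail.

Suppose that the velocity is stationary, and let $N_s$ count the collisions up to time $s$. Its mean is finite and additive in $s$, and so equals $cs$ for some constant $c$. In Laplace transforms,

$$\frac{\hat h(p)}{1-\hat t(p)}=\frac cp .$$

Therefore $h(dr)=c\,\bar t(r)\,dr$. Normalization gives $\lambda=1/c<\infty$, and Eq. (2) follows.

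Next, let $\varpi$ be the uniform law on directions. The direction at time $s$ has law $\sum_kP(N_s=k)\,\varpi C^k$, and this must equal $\varpi$. In total variation norm,

$$P(N_s=1)\,\|\varpi C-\varpi\|\le2P(N_s\ge2)\le 2P(N_s\ge1)\,P(r_1\le s).$$

Divide by $P(N_s\ge1)>0$ and let $s\to0$. We obtain $\varpi C=\varpi$, that is,

$$\int d\omega'\,C(\omega|\omega')=1\quad\text{for almost every }\omega.\tag{11}$$

Conversely, under Eq. (2) the collision times form a stationary renewal process [19]. Under Eq. (11) the directions form a stationary chain, independent of these times. The velocity is then stationary, and Theorem 1 gives the following classification.

**Theorem 2.** *A Pearson walk satisfying (H1) obeys Cauchy's formula in every body if and only if $\lambda<\infty$, the first jump has the law (2), and the scattering kernel satisfies Eq. (11).*

If $h=t$, Eq. (2) forces $t$ to be exponential. Failures of the kind simulated in [13] thus occur, in some body, for every non-exponential jump law.

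### B. Thin boxes

The perforated balls of Sec. III are far from convex. For isotropic scattering, a separate argument needs only the boxes $B=(0,\ell)\times S$, with $S=(0,\varepsilon)^{d-1}$. Assume that Eq. (1) holds in them for all $\ell>0$ and for a sequence $\varepsilon\to0$.

Straight lines also obey Eq. (1). Subtracting the two formulas, the flux integral of $(L_B-r_0)_+$ equals that of the part of the chord beyond $r_0$. The latter is the mean volume of $B\cap(B-r_0\omega_0)$, so that

$$\int_{\partial B}d\Sigma\,E_x\big[(\omega_0\cdot n)_+(L_B-r_0)_+\big]=E\Big[(\ell-r_0|\omega_0^1|)_+\prod_{j=2}^d(\varepsilon-r_0|\omega_0^j|)_+\Big].\tag{12}$$

Let $\chi$ be smooth, with support in $[\ell_1,\ell_2]\subset(0,\infty)$, and put $\psi(r)=\chi(r)r^{1-d}$. Multiply Eq. (12) by $\chi''(\ell)$ and integrate over $\ell$, using $\int d\ell\,\chi''(\ell)(\ell-x)_+=\chi(x)$. On the right, only directions close to the axis contribute. With $\Omega_d$ the area of the unit sphere, the right side becomes

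$$\frac2{\Omega_d}\,\varepsilon^{2d-2}\Big[\int\psi\,dh+o(1)\Big].\tag{13}$$

For the left side, let $\tau$ be the exit time from the tube $\mathbb R\times S$, and let $W_s$ be the length of the axial projection of $X[0,s]$. The axial positions for which this arc fits in the box have measure $(\ell-W_s)_+$. The lateral faces thus contribute

$$\int_{\partial S}dy\,E_{(0,y)}\Big[(\omega_0\cdot n)_+\int_{r_0<s<\tau}\chi(W_s)\,ds\Big].\tag{14}$$

The two end faces contribute at most $2\int_Sdy\,E_{(0,y)}\int_{r_0<s<\tau}|\chi'(W_s)|\,ds$ in absolute value.

Let $\rho$ be the distance to the wall of the tube along an isotropic direction. Uniformly in the starting point, $P(\rho>u)\le\mathrm{const}\,(\varepsilon/u)^{d-1}$. Hence some $\vartheta=o(1)$ bounds $P(r_0<\rho)$, $P(r_1<\rho)$ and $E\min(\rho,\ell_2+1)$.

Consider a walk started by a collision in the tube. Let $J_k(\delta)$ be the supremum, over starting points, of the mean length of the part of its $k$-th jump on which $s<\tau$ and $\delta\le W_s\le\ell_2$. For small $\varepsilon$, this part is at most $\min(\rho,\ell_2+1)$ long. Moreover, $W_s\ge\delta$ requires $\rho\ge\delta/k$ for one of the first $k$ jumps. The Markov property and a union bound give

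$$J_k(0)\le\vartheta^k,\qquad J_k(\delta)\le\mathrm{const}\;k^d\,\vartheta^{k-1}(\varepsilon/\delta)^{d-1}.\tag{15}$$

Fix $\delta\in(0,\ell_1/2)$. The walkers that collide in the tube fall into three groups.

*Long first jumps, $r_0>\delta$.* Their directions lie within $O(\varepsilon)$ of the axis. Their flux is $O(\varepsilon^{2d-2})$ through $S$, and also through $\partial S$, where $\omega_0\cdot n=O(\varepsilon)$. Since $\sum_kJ_k(0)=o(1)$, they contribute $o(\varepsilon^{2d-2})$.

*Short first jumps from the end faces.* Their flux is at most $2\vartheta\varepsilon^{d-1}$. Each contributes at most a constant times $\sum_kJ_k(\ell_1/2)=O(\varepsilon^{d-1})$. The total is again $o(\varepsilon^{2d-2})$.

*Short first jumps from the lateral faces.* Let $c_\varepsilon\varepsilon^{d-1}$ be the flux through $\partial S$ of all walkers that collide in the tube. The present group has flux $(c_\varepsilon+o(1))\varepsilon^{d-1}$. By Eq. (15), the jumps after $r_1$ contribute $o(\varepsilon^{d-1})$ per walker. The jump $r_1$ contributes

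$$\int du\,\bar t(u)\,E\big[\chi(W_{r_0+u});\,\rho>u\big],$$

where only $u\in[\ell_1/2,\ell_2+1]$ matters. Uniformly in this range and in the collision point,

$$P(\rho>u)=\frac{2}{\Omega_d}\Big(\frac\varepsilon u\Big)^{d-1}(1+o(1)),$$

and on this event $|W_{r_0+u}-u|\le\delta+O(\varepsilon)$.

Collecting these contributions and comparing with Eq. (13), we find

$$\big(c_\varepsilon+o(1)\big)\Big[\int\psi\,\bar t\,dr+O(\delta)+o(1)\Big]=\int\psi\,dh+o(1),$$

with $O(\delta)$ uniform in $\varepsilon$. Choosing $\chi$ with $\int\psi\,\bar t\,dr>0$, and $\delta$ small, shows that $c_\varepsilon$ is bounded. Pass to a subsequence along which $c_\varepsilon\to c$, and then let $\delta\to0$. Since $\chi$ is arbitrary, $h(dr)=c\,\bar t(r)\,dr$, and normalization gives $\lambda=1/c<\infty$. We have proved the following.

**Theorem 3.** *If a Pearson walk with isotropic scattering obeys Cauchy's formula in the boxes $(0,\ell)\times(0,\varepsilon)^{d-1}$, for all $\ell>0$ and a sequence $\varepsilon\to0$, then $\lambda<\infty$ and the first jump has the law (2). The formula then holds in every body.*

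## V. Two counterexamples

Both examples use the Poincaré recurrence theorem in the same way. If a polygonal motion has stationary velocity, a pair of consecutive edges of equal length almost surely occurs either never or infinitely often.

*Hypothesis (H2) cannot be dropped.* Let $X_s=x+\omega_0Y_s$, where $Y$ starts from $0$ with velocity $+1$ and reverses at the times of a Poisson process. This motion is stationary and satisfies (H1), so it obeys Eq. (1). Suppose that the first excursion of $Y$ below its running maximum stays positive. In that case, replace it by two or more equal V-shaped dips of the same total duration, shallow enough to stay positive. No exit time changes, so Eq. (1) still holds in every body. However, equal consecutive edges now occur with positive probability, and only finitely often. The new motion is not stationary.

*Convex bodies do not suffice in Theorem 1.* Take the isotropic exponential walk in $d=3$. For two consecutive jumps, consider the solid ellipsoid swept by all two-jump paths with the same endpoints and the same total length. With positive probability, there is a first pair whose ellipsoid lies in the interior of the convex hull of the earlier path. Replace this pair by two equal jumps with the same endpoints and total length, choosing the new corner uniformly on its circle of possible positions.

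Exit times from convex bodies do not change, so (H1) holds, and so does Eq. (1) in all convex bodies. The path remains almost surely injective, since each other edge excludes only finitely many positions of the corner. The motion is not stationary. By Theorem 1, it violates Eq. (1) in some non-convex body.

## VI. Conclusions

We have shown that, under (H1) and (H2), Cauchy's formula is equivalent to stationarity. A single average, known for all bodies, thus forces the invariance of the whole law of the trajectories. For Pearson walks, the conditions of [7] on the mean jump and on the entrance step are necessary, while isotropic scattering can be weakened exactly to Eq. (11). When scattering is isotropic, any departure from these conditions is already visible in a thin box.

We have not treated absorption, branching or variable speed. It also remains open whether balls alone can replace the boxes in Theorem 3.
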